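\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\emph{Step #1.}}}

\title[Bound states beyond the super Efimov law]
{On the bound states of few-body Schr\"odinger operators beyond the super Efimov law}
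\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimensions one and two, we study many-particle Schr\"odinger operators
with bounded, compactly supported many-body potentials tuned to threshold.
In the plane we exhibit a system of eight particles whose eigenvalues obey
$\ln|\ln|E_n||\sim(\pi n/\gamma)^2$, and a system of twenty-four particles for which
$\ln\ln|\ln|E_n||\sim\pi n/\gamma$. The exponents $\gamma$ are explicit and depend on the masses only.
These are the semihyper and hyper Efimov effects, whose existence was left open by Nishida in 2017.
On the line we obtain both laws with any larger number of iterated logarithms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A system of a few quantum particles may have infinitely many bound states even though all
the forces have finite range and no subsystem has negative spectrum. This can happen when some
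subsystems are resonant, that is, on the verge of binding. The rate at which the eigenvalues $E_n$
approach zero is then often independent of the shape of the potentials. It is usually expressed through
the lengths $R_n:=|E_n|^{-1/2}$, and a basic problem is to find out which rates occur.
The physical background is reviewed in~\cite{NE17}.

In dimension three, Efimov~\cite{E70} discovered the law $\ln R_n\sim\pi n/\gamma$ for three particles.
Yafaev~\cite{Y74} proved that the discrete spectrum is infinite, and the rate was established by
Sobolev~\cite{S93} and Tamura~\cite{T93}. The same law is predicted for five bosons on a line with a
resonant four-body force~\cite{NS10}.

In dimension two, other laws appear. Nishida, Moroz and Son~\cite{NMS13} found the
\emph{super Efimov} law $\ln\ln R_n\sim\pi n/\gamma$ for three fermions at a $p$-wave resonance,
and Gridnev~\cite{G14} proved it. Nishida~\cite{N17} predicted the \emph{semisuper Efimov} law
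$\ln R_n\sim(\pi n/\gamma)^2$ for four bosons with a resonant three-body force. Rau and
Schulz~\cite{RS26} recently proved that this system can indeed have infinitely many bound states.
For results on the absence of such effects with pair forces in low dimensions, see~\cite{BBV21}.

At the end of~\cite{N17}, Nishida observed that these three laws look like the beginning of a hierarchy.
He wrote down its next two members,
\begin{equation}\label{eq:Nishida}
 \ln\ln R_n\sim(\pi n/\gamma)^2
 \qquad\text{and}\qquad
 \ln\ln\ln R_n\sim\pi n/\gamma,
\end{equation}
named them the \emph{semihyper} and \emph{hyper Efimov effects}, and asked whether they occur in any
few-body system with short-range interactions. To our knowledge no example has been published, not even
a heuristic one. For a single particle, such laws can be imposed through long-range tails containing
iterated logarithms (\emph{cf.}~\cite{GU98}). The difficulty is to generate them from forces of finite range.

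We answer Nishida's question in the affirmative, with exponents that do not depend on the shapes of the
potentials, and we show that on the line the hierarchy never ends. Our examples consist of
distinguishable particles with many-body forces, and several coupling constants have to be tuned.
We do not claim that the particle numbers are minimal, and the construction says nothing about
pure pair forces or about dimension three.

\subsection{Hamiltonians with nested resonances}

Let $d\in\{1,2\}$ and consider finitely many particles in $\R^d$ with masses $m_i>0$.
A \emph{cluster} is a non-empty set $A$ of particles. Its mass is $m_A:=\sum_{i\in A}m_i$ and its
configuration space is
\[
 \cX_A:=\Big\{x\in(\R^d)^A\colon \sum_{i\in A}m_ix_i=0\Big\},\qquad |x|^2:=\sum_{i\in A}m_i|x_i|^2 .
\]
If $A$ is the disjoint union of $A_1,\dots,A_q$, then
\begin{equation}\label{eq:split}
 \cX_A=\cX_{A_1}\oplus\dots\oplus\cX_{A_q}\oplus\cY,\qquad \dim\cY=d(q-1),
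\end{equation}
where the sum is orthogonal and $\cY$ describes the relative motion of the centres of mass.

A \emph{potential} of $A$ is a function $-v_A^2$, where $v_A\colon\cX_A\to[0,\infty)$ is bounded,
measurable, compactly supported and not almost everywhere zero. It acts on larger clusters through the
orthogonal projection onto $\cX_A$, so it vanishes unless all the particles of $A$ are close to each other.
Once potentials have been attached to some clusters, the Hamiltonian of $A$ is the self-adjoint operator
\[
 h_A:=-\Delta-\sum_{A'\subset A}v_{A'}^2\qquad\text{in }L^2(\cX_A),
\]
the sum being over the subclusters that carry a potential. We call the potential of $A$ \emph{critical}
if $h_A\ge0$ and $h_A-\varepsilon v_A^2$ has negative spectrum for every $\varepsilon>0$.

\begin{dfn}\label{def:mol}
A single particle is a \emph{molecule} of \emph{weight} $M\equiv1$. Let $A$ be the disjoint union of
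$1+4/d$ molecules, let $M$ be the product of their weights, and assume that
$\int_0^\infty\dd t/M(t)=\infty$. With a critical potential attached to it, $A$ is a molecule of weight
\[
 M_A(t):=1+\int_0^t\frac{\dd r}{M(r)},\qquad t\ge0.
\]
\end{dfn}

A molecule of several particles is not a bound state. Informally, it is a zero-energy resonance, and
$M_A(t)$ measures the slow divergence of its squared norm at distance $e^{t/2}$.

\begin{dfn}\label{def:H}
Let $B,C,D$ be disjoint clusters such that $B$ is a molecule, $C$ is the disjoint union of $2/d$ molecules
and $D$ is the disjoint union of $4/d$ molecules. Denote by $M_B,M_C,M_D$ the products of the weights of
the molecules in $B,C,D$, and assume that
\begin{equation}\label{eq:hyp}
 \int_0^\infty\frac{\dd t}{M_BM_D}=\infty,\qquad \int_0^\infty\frac{\dd t}{M_BM_C}<\infty .
\end{equation}
Attach a critical potential $-v_1^2$ to $B\cup D$ and a critical potential $-v_2^2$ to $B\cup C$.
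Apart from these two and those inside the molecules there are no potentials. We set
$\sfH:=h_{B\cup C\cup D}$ and define $\theta\in(0,\pi/2)$ by
\[
 \cos^2\theta=\frac{m_Cm_D}{(m_B+m_C)(m_B+m_D)} .
\]
\end{dfn}

\subsection{Notations and main results}

For $E\ge0$ we denote by $\cN_{-E}(\cdot)$ the number of eigenvalues below $-E$, counted with
multiplicities, of an operator or of a closed quadratic form. The negative eigenvalues of $\sfH$ are
$E_1\le E_2\le\dots$. We write $f\sim g$ if $f/g\to1$, $f\simeq g$ if $f/g$ has a limit in $(0,\infty)$, and
$f\lesssim g$ if $f/g$ is bounded from above. Iterated logarithms are normalised as follows:
\begin{equation}\label{eq:tau}
 \tau_0(t):=1+t,\qquad \tau_{k+1}:=1+\ln\tau_k,\qquad
 \Pi_0:=1,\qquad\Pi_k:=\tau_0\tau_1\cdots\tau_{k-1}.
\end{equation}
Thus $\tau_k(0)=1$ and $\tau_k'=1/\Pi_k$.

The first result says that the construction can be carried out with potentials of arbitrary shape.

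\begin{thm}\label{thm:struc}
The following statements hold:
\begin{enumerate}
\item[(i)] at each stage of Definitions~\ref{def:mol} and~\ref{def:H}, every potential of the cluster in
question has exactly one positive multiple which is critical;
\item[(ii)] $\sigma_{\rm ess}(\sfH)=[0,+\infty)$.
\end{enumerate}
\end{thm}

Our main result describes the accumulation of the discrete spectrum.

\begin{thm}\label{thm:main}
Let $k\ge1$. As $E\to0+$, the following statements hold:
\begin{enumerate}
\item[(i)] if $M_B\simeq\tau_{k-1}$, $M_C\simeq\Pi_k$ and $M_D\simeq\Pi_{k-1}$, then
\[
 \cN_{-E}(\sfH)\sim\frac{2}{\pi(\sin\theta)^{d/2}}\,\sqrt{\tau_k(|\ln E|)}\,;
\]
\item[(ii)] if $M_B\simeq\tau_k^2$, $M_C\simeq\Pi_k$ and $M_D\simeq\Pi_k/\tau_k^2$, then
\[
 \cN_{-E}(\sfH)\sim\frac{1}{\pi(\sin\theta)^{d/2}}\,\tau_{k+1}(|\ln E|).
\]
\end{enumerate}
\end{thm}

In both cases $M_BM_D\simeq\Pi_k$ and \eqref{eq:hyp} is satisfied. The required weights can be realised.

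\begin{prop}\label{prop:exist}
Systems as in Theorem~\ref{thm:main}\,(i) and~(ii) exist for every $k\ge1$ if $d=1$, and for $k=1$ if $d=2$.
In the latter case one can take $(\#B,\#C,\#D)=(3,3,2)$ in~(i) and $(9,3,12)$ in~(ii).
\end{prop}

Since $\cN_{E_n}(\sfH)<n\le\cN_{E_n/2}(\sfH)$, the asymptotics of the counting function determine those of the
eigenvalues. We obtain the two laws in~\eqref{eq:Nishida}.

\begin{cor}\label{cor:plane}
In the plane, for any masses and any shapes of the potentials, the eight-particle system of
Proposition~\ref{prop:exist} satisfies $\ln\ln R_n\sim(\pi n/\gamma)^2$ with $\gamma=2/\sin\theta$.
The twenty-four-particle system satisfies $\ln\ln\ln R_n\sim\pi n/\gamma$ with $\gamma=1/\sin\theta$.
For equal masses these exponents are $\sqrt5$ and $\sqrt{7/6}$, respectively.
\end{cor}

The eight-particle system has only four potentials. They are attached to the clusters
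$\{1,2,3\}$, $\{4,5,6\}$, $\{1,2,3,4,5,6\}$ and $\{1,2,3,7,8\}$.

The proof of Theorem~\ref{thm:main} has parallels with the argument by which Lotoreichik and Ourmi\`eres-Bonafos~\cite{LO16}
count the bound states of a $\delta$-interaction on a cone. They decompose into fibers, cut the problem into cells
that depend on the spectral parameter, keep one mode, and compare with a one-dimensional operator with an
inverse-square potential. In their setting infinitely many eigenvalues arise only when the motion along the cone
is two-dimensional. Here the motion of $C$ relative to $B\cup D$ plays that role, and the cells are intervals of
its energy. The weights are chosen so that the one-dimensional problem remains critical up to the
$k$-th logarithm. In case~(ii) it is the model operator of~\cite{KS88,LO16} in the variable $\tau_k$.

We also use the symmetrised Birman--Schwinger principle of~\cite{Y74,S93}. The threshold analysis of
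Section~\ref{sec:thr} extends to composite particles the one-body analysis of Klaus and Simon~\cite{KS80}.
Triangular kernels in logarithmic variables appear in the leading-logarithm computations of~\cite{NMS13,N17}.
The new ingredients are the nesting of resonances, which produces prescribed iterated logarithms, and the
pairing in~\eqref{eq:hyp} of two different kinds of resonance.

\subsection{Organisation of the paper}

In Section~\ref{sec:thr} we determine the low-energy behaviour of molecules, introduce the fiber
decomposition and prove Theorem~\ref{thm:struc}. Section~\ref{sec:asym} contains the comparison with
one-dimensional operators and the proof of Theorem~\ref{thm:main}.
Proposition~\ref{prop:exist} is proven in Appendix~\ref{app}.

\section{Threshold behaviour and its first applications}\label{sec:thr}

All the potentials below are bounded. By the Feynman--Kac formula, the heat kernels are therefore strictly
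positive and bounded by $e^{cs}$ times the free heat kernel at time $s$. We use this without further comment.

\subsection{Tame functions}

A continuous function $M\colon[0,\infty)\to(0,\infty)$ is called \emph{tame} if $M(t+r)/M(t)\to1$ as
$t\to\infty$, uniformly in $r\in[0,1]$. In other words, $s\mapsto M(\ln s)$ is slowly varying.
Products and quotients of tame functions are tame, and for every $\varepsilon>0$
\begin{equation}\label{eq:potter}
 M(t)\lesssim e^{\varepsilon|t-t'|}M(t'),\qquad t,t'\ge0 .
\end{equation}
According to whether $\int_0^\infty\dd t/M$ diverges or converges, we set
\[
 M^\sharp(t):=1+\int_0^t\frac{\dd r}{M(r)}
 \qquad\text{or}\qquad
 M^\flat(t):=\int_t^\infty\frac{\dd r}{M(r)} .
\]
For fixed $R>0$, the integrals of $1/M$ over $[t-R,t]$ and over $[t,t+R]$ are $\sim R/M(t)$. Hence, in the
respective cases,
\begin{equation}\label{eq:MM}
 MM^\sharp\to\infty,\qquad MM^\flat\to\infty\qquad(t\to\infty).
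\end{equation}
So the logarithmic derivatives of $M^\sharp$ and $M^\flat$ tend to zero, and these functions are tame.
In particular all weights are tame.

\subsection{Low-energy types}

\begin{dfn}\label{def:type}
Let $a\ge0$ and let $M$ be tame. A Schr\"odinger operator $h\ge0$ is of \emph{type} $(a,M)$ if there is
$\psi\in L^2_{\rm loc}$, positive almost everywhere, with the following property. For the indicator function
$\chi$ of any ball there are $\delta\in(0,1)$ and a function $p(s)\sim s^{-a}/M(\ln s)$, $s\to\infty$, such that
\begin{equation}\label{eq:type}
 \big\|\chi e^{-sh}\chi-p(s)\kb{\chi\psi}{\chi\psi}\big\|\lesssim s^{-a-\delta},\qquad s\ge1 .
\end{equation}
\end{dfn}

We record three immediate facts.
\begin{itemize}
\item The operator $-\Delta$ on $\R^q$, $q\ge0$, is of type $(q/2,1)$ with $\psi=(4\pi)^{-q/4}$.
\item If $h$ and $h'$ are of types $(a,M)$ and $(a',M')$, then $h\otimes1+1\otimes h'$ is of type
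$(a+a',MM')$ with the function $\psi\otimes\psi'$. Here \eqref{eq:potter} is used and $\delta$ is decreased.
\item The weight $M$ may be replaced by any tame $M'\simeq M$, at the price of rescaling $\psi$.
\end{itemize}
Given $\chi$, we put
\[
 f:=\frac{\chi\psi}{\|\chi\psi\|^2},\qquad \varpi:=\kb{\chi\psi}{f}=\kb{f}{\chi\psi}.
\]
The operator $\varpi$ is the orthogonal projection onto $\chi\psi$.

\begin{lem}\label{lem:type}
Let $h$ be of type $(a,M)$. Then $\langle f,e^{-sh}f\rangle\sim s^{-a}/M(\ln s)$ as $s\to\infty$, and for $0<z\le1$
\begin{equation}\label{eq:proj}
 \|\chi\one_{[0,z]}(h)\|^2\lesssim\frac{z^a}{M(|\ln z|)},\qquad
 \|(\chi-\varpi)\one_{[0,z]}(h)\|^2\lesssim z^{a+\delta}.
\end{equation}
If $a=0$, then as $z\to0+$
\begin{equation}\label{eq:res}
 \chi(h+z)^{-1}\chi=r(z)\kb{\chi\psi}{\chi\psi}+O(z^{\delta-1}),\qquad r(z)\sim\frac1{zM(|\ln z|)} .
\end{equation}
\end{lem}

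\begin{proof}
The first claim is immediate from~\eqref{eq:type}. For~\eqref{eq:proj} we use $\one_{[0,z]}(h)\le e^{1-h/z}$
and $(\chi-\varpi)\chi\psi=0$. For~\eqref{eq:res} we multiply~\eqref{eq:type} by $e^{-zs}$ and integrate, which gives
$r(z)=\int_1^\infty e^{-zs}p(s)\dd s$. Its asymptotics follow from~\eqref{eq:potter} and dominated convergence.
\end{proof}

\subsection{Critical potentials}

In this subsection $h^0$ satisfies one of the two assumptions below, and $\Omega(z)$ is defined accordingly
for $0<z\le1$:
\begin{enumerate}
\item[(a)] $h^0$ is of type $(2,M)$ with $\int_0^\infty\dd t/M=\infty$, and $\Omega(z):=zM^\sharp(|\ln z|)$;
\item[(b)] $h^0$ is of type $(1,M)$ with $\int_0^\infty\dd t/M<\infty$, and $\Omega(z):=M^\flat(|\ln z|)$.
\end{enumerate}
Let $v\ge0$ be bounded, compactly supported and non-zero. For $z>0$ we introduce
\[
 \sfK(z):=v(h^0+z)^{-1}v,\qquad \omega(z):=1-\|\sfK(z)\| .
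\]

\begin{lem}\label{lem:crit}
There is a largest $\lambda$ such that $h^0-\lambda v^2\ge0$, and it is positive. Suppose that it equals $1$.
Then $\omega$ is positive and non-decreasing, and there is a unit vector $\varphi\ge0$ such that
$\langle\varphi,v\psi\rangle>0$ and
\begin{align}
 \omega(z)&\sim\langle\varphi,v\psi\rangle^2\,\Omega(z),\qquad z\to0+,\label{eq:gap}\\
 (1-\sfK(z))^{-q}&=\omega(z)^{-q}\kb{\varphi}{\varphi}+O(1),\qquad q\in\{\tfrac12,1\},\label{eq:pole}
\end{align}
where the remainder in~\eqref{eq:pole} is bounded uniformly in $z>0$.
\end{lem}

\begin{proof}
Let $\chi$ be the indicator function of a ball containing the support of $v$. In both cases $p$ is integrable,
so $G:=\int_0^\infty\chi e^{-sh^0}\chi\dd s$ converges in norm and is compact. We claim that
\begin{equation}\label{eq:diff}
 G-\chi(h^0+z)^{-1}\chi=\int_0^\infty(1-e^{-zs})\chi e^{-sh^0}\chi\dd s
 =\Omega(z)\big(\kb{\chi\psi}{\chi\psi}+o(1)\big)
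\end{equation}
as $z\to0+$. Write $t=|\ln z|$.

In case~(a), the times $s<1$ and the remainder in~\eqref{eq:type} contribute $O(z)$. Replacing $1-e^{-zs}$ by
$zs\one_{\{s<1/z\}}$ in the main term costs $O(z/M(t))$, by~\eqref{eq:potter}, and
$\int_1^{1/z}zs\,p(s)\dd s\sim\Omega(z)$. In case~(b), the times $s<1$ and the remainder contribute $O(z^\delta)$.
Replacing $1-e^{-zs}$ by $\one_{\{s>1/z\}}$ costs $O(1/M(t))$, and $\int_{1/z}^\infty p(s)\dd s\sim\Omega(z)$.
All these errors are $o(\Omega(z))$, by~\eqref{eq:potter}, by~\eqref{eq:MM}, and because $M^\sharp\to\infty$ in case~(a).
This proves~\eqref{eq:diff}.

As $z\downarrow0$, the operators $\sfK(z)$ increase to $\sfK(0):=vGv\ne0$. By the Birman--Schwinger principle,
$h^0-\lambda v^2\ge0$ if and only if $\lambda\|\sfK(0)\|\le1$, which gives the first assertion.

Now let $\|\sfK(0)\|=1$. The operator $\sfK(0)$ is compact and positivity improving on $L^2(\{v>0\})$.
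Hence $1$ is a simple eigenvalue, with a normalised eigenvector $\varphi$ that is positive on $\{v>0\}$
(\cite[Thm.~XIII.43]{RS78}). By~\eqref{eq:diff} and first-order perturbation theory, the largest eigenvalue of
$\sfK(z)$ satisfies~\eqref{eq:gap} and its eigenprojection is $\kb\varphi\varphi+O(\Omega(z))$, while the rest of the
spectrum stays away from $1$. This yields~\eqref{eq:pole} for small $z$. For the other values of $z$ all the terms
in~\eqref{eq:pole} are bounded, since $\omega$ is non-decreasing.
\end{proof}

\begin{prop}\label{prop:mol}
In case~(a), if $-v^2$ is critical, then $h:=h^0-v^2$ is of type $(0,M^\sharp)$. Consequently, the Hamiltonian of a
molecule of weight $M_A$ is of type $(0,M_A)$.
\end{prop}

\begin{proof}
The function $\psi^\sharp:=\langle\varphi,v\psi\rangle^{-1}\int_0^\infty e^{-sh^0}v\varphi\dd s$ is positive and belongs to
$L^2_{\rm loc}$. It suffices to treat balls that contain the support of $v$. We insert~\eqref{eq:pole}
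and~\eqref{eq:diff} into the identity
\[
 (h+z)^{-1}=(h^0+z)^{-1}+(h^0+z)^{-1}v\,(1-\sfK(z))^{-1}v\,(h^0+z)^{-1}
\]
and obtain, for small $z$,
\begin{equation}\label{eq:newres}
 \chi(h+z)^{-1}\chi=\frac{\langle\varphi,v\psi\rangle^2}{\omega(z)}\kb{\chi\psi^\sharp}{\chi\psi^\sharp}+O(1).
\end{equation}
Let $f$ and $\varpi$ be associated with $\psi^\sharp$, and set $\mu(z):=z\langle f,(h+z)^{-1}f\rangle$.
By~\eqref{eq:newres} and~\eqref{eq:gap}, $\mu(z)\sim1/M^\sharp(|\ln z|)$. The elementary inequality
\[
 \Big|e^{-x}-\frac1{1+x}\Big|\lesssim\frac2{2+x}-\frac1{1+x},\qquad x\ge0,
\]
and the spectral theorem give
\[
 p(s):=\langle f,e^{-sh}f\rangle=\mu(1/s)+O\big(\mu(2/s)-\mu(1/s)\big)\sim\frac1{M^\sharp(\ln s)} .
\]
Next, $e^{-sh}\le s^{-1}(h+1/s)^{-1}$, so~\eqref{eq:newres} implies
$\|e^{-sh/2}(\chi-\varpi)\|^2\lesssim1/s$. Since
$\varpi e^{-sh}\varpi=p(s)\kb{\chi\psi^\sharp}{\chi\psi^\sharp}$, we arrive at~\eqref{eq:type} with $a=0$ and $\delta=1/2$.

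The second assertion follows by induction. For $1+4/d$ molecules the space $\cY$ in~\eqref{eq:split} has dimension
four. Before the new potential is attached, their union therefore satisfies assumption~(a), with $M$ the product of
the weights.
\end{proof}

\subsection{Fiber decomposition}\label{ssec:fib}

By Proposition~\ref{prop:mol}, the operators $h_B,h_C,h_D$ are of types
\begin{equation}\label{eq:types}
 (0,M_B),\qquad(1-d/2,M_C),\qquad(2-d/2,M_D).
\end{equation}
We denote the corresponding functions by $\psi_B,\psi_C,\psi_D$. From now on we use only~\eqref{eq:types}
and~\eqref{eq:hyp}, so the three weights may be replaced by any tame functions equivalent to them in the sense
of~$\simeq$.

The space $\cY\cong\R^{2d}$ of the decomposition into $B,C,D$ carries two orthonormal systems of Jacobi coordinates.
In $(x_1,y_1)$ the variable $x_1$ is the rescaled position of $D$ relative to $B$, and in $(x_2,y_2)$ the variable
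$x_2$ is that of $C$ relative to $B$. The signs can be chosen so that
\[
 x_2=x_1\cos\theta+y_1\sin\theta,\qquad y_2=x_1\sin\theta-y_1\cos\theta .
\]
Let $(k_j,p_j)$ be the momenta dual to $(x_j,y_j)$. In terms of $p_1$ and $p_2$,
\begin{equation}\label{eq:mom}
\begin{gathered}
 k_1=\frac{p_2+p_1\cos\theta}{\sin\theta},\qquad k_2=\frac{p_1+p_2\cos\theta}{\sin\theta},\\
 |k_j|^2+|p_j|^2=\epsilon(p_1,p_2):=\frac{|p_1|^2+|p_2|^2+2\cos\theta\,p_1\cdot p_2}{\sin^2\theta}.
\end{gathered}
\end{equation}
We have $\sfH=\sfH_0-v_1^2-v_2^2$, where $\sfH_0=h_1^0+S_1=h_2^0+S_2$ and
\[
\begin{aligned}
 h_1^0&:=h_B+h_D-\Delta_{x_1},&\qquad S_1&:=h_C+|p_1|^2,\\
 h_2^0&:=h_B+h_C-\Delta_{x_2},&\qquad S_2&:=h_D+|p_2|^2 .
\end{aligned}
\]
By~\eqref{eq:hyp}, $h_1^0$ satisfies assumption~(a) with $M=M_BM_D$, and $h_2^0$ satisfies assumption~(b) with
$M=M_BM_C$. Let $\sfK_j,\omega_j,\varphi_j$ be the objects of Lemma~\ref{lem:crit} for $h_j^0$ and $v_j$, and put
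\[
\begin{aligned}
 \Lambda_1&:=(M_BM_D)^\sharp,&\qquad c_1&:=\langle\varphi_1,v_1\psi_B\psi_D\rangle,\\
 \Lambda_2&:=(M_BM_C)^\flat,&\qquad c_2&:=\langle\varphi_2,v_2\psi_B\psi_C\rangle .
\end{aligned}
\]
Then~\eqref{eq:gap} reads
\begin{equation}\label{eq:gaps}
 \omega_1(z)\sim\frac{c_1^2}{(4\pi)^{d/2}}\,z\Lambda_1(|\ln z|),\qquad
 \omega_2(z)\sim\frac{c_2^2}{(4\pi)^{d/2}}\,\Lambda_2(|\ln z|).
\end{equation}

The operator $S_j$ acts on variables that do not occur in $h_j^0$ or $v_j$. Hence, for $E>0$, the operator
$v_j(\sfH_0+E)^{-1}v_j=\sfK_j(E+S_j)$ is fibered over the spectrum of $S_j$, and $1-\sfK_j(E+S_j)\ge\omega_j(E)>0$.
We define
\[
 \sfY(E):=\big(1-\sfK_2(E+S_2)\big)^{-1/2}\,v_2(\sfH_0+E)^{-1}v_1\,\big(1-\sfK_1(E+S_1)\big)^{-1/2}.
\]
For a compact operator $\sfT$, let $n_\lambda(\sfT)$ be the number of its singular values larger than $\lambda$.

\begin{lem}\label{lem:BS}
The operator $v_2g(\sfH_0)v_1$ is compact for every continuous $g$ on $[0,\infty)$ that vanishes at infinity.
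For every $E>0$, the spectrum of $\sfH$ below $-E$ is discrete and $\cN_{-E}(\sfH)=n_1(\sfY(E))$.
\end{lem}

\begin{proof}
The supports of $v_1$ and $v_2$ lie within a bounded distance of two linear subspaces. These meet only at the origin,
because $B\cup C$ and $B\cup D$ overlap and contain all the particles. The Gaussian bound thus shows that
$v_2e^{-s\sfH_0}v_1$ is Hilbert--Schmidt for $s>0$. The Stone--Weierstrass theorem gives the first claim, and
$\sfY(E)$ is compact.

By the Birman--Schwinger principle, the dimension of the spectral subspace of $\sfH$ for $(-\infty,-E)$ equals the
negative index of the $2\times2$ operator matrix with entries $\delta_{jl}-v_j(\sfH_0+E)^{-1}v_l$. Multiplying on
both sides by the inverse square root of its diagonal, we get the matrix with diagonal entries $1$ and off-diagonal
entries $-\sfY(E)$ and $-\sfY(E)^*$. Its negative index is $n_1(\sfY(E))$.
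\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struc}]
Item~(i) follows from Lemma~\ref{lem:crit}, since assumption~(a) or~(b) holds at each stage.
Lemma~\ref{lem:BS} gives $\sigma_{\rm ess}(\sfH)\subset[0,+\infty)$. All the potentials vanish on arbitrarily large
balls in which the particles are far from each other, and truncated plane waves give the reverse inclusion.
\end{proof}

\section{Spectral asymptotics of $\sfH$}\label{sec:asym}

We introduce the tame functions $\alpha,\beta>0$ by
\[
 \alpha^2:=\frac1{M_C\Lambda_1},\qquad\beta^2:=\frac1{M_B^2M_D\Lambda_2}.
\]
By~\eqref{eq:MM},
\begin{equation}\label{eq:ab}
 \alpha^2\beta^2=\frac1{M_BM_D\Lambda_1}\cdot\frac1{M_BM_C\Lambda_2}\to0,\qquad t\to\infty.
\end{equation}
For $c,T>0$ we consider, in $L^2(0,T)$, the form
\[
 \frq_{c,T}[u]:=\int_0^T\Big(\frac{|u'|^2}{\alpha^2}-c\,\beta^2|u|^2\Big)\dd t,\qquad
 \operatorname{dom}\frq_{c,T}:=\{u\in H^1(0,T)\colon u(T)=0\}.
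\]

\subsection{Proof of Theorem~\ref{thm:main}}

We need two propositions. The first holds for every system as in Definition~\ref{def:H} and is proven in
Subsection~\ref{ssec:bnd}. The second is proven in Subsection~\ref{ssec:1D}.

\begin{prop}\label{prop:comp}
Let $0<c_-<(\sin\theta)^{-d}<c_+$. There is a constant $N_0$ such that, for all $E\in(0,1)$,
\[
 \cN_0(\frq_{c_-,|\ln E|})-N_0\le\cN_{-E}(\sfH)\le\cN_0(\frq_{c_+,|\ln E|})+N_0 .
\]
\end{prop}

\begin{prop}\label{prop:1D}
Let $k\ge1$ and $c>0$. As $T\to\infty$, the following statements hold:
\begin{enumerate}
\item[(i)] if $(M_B,M_C,M_D)=(\tau_{k-1},\Pi_k,\Pi_{k-1})$, then
$\cN_0(\frq_{c,T})=\frac2\pi\sqrt{c\,\tau_k(T)}+O(1)$;
\item[(ii)] if $(M_B,M_C,M_D)=(\tau_k^2,\Pi_k,\Pi_k/\tau_k^2)$, then
$\cN_0(\frq_{c,T})=\frac1\pi\sqrt c\,\tau_{k+1}(T)+O(1)$.
\end{enumerate}
\end{prop}

As noted after~\eqref{eq:types}, we may assume that the weights in Theorem~\ref{thm:main} are exactly those of
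Proposition~\ref{prop:1D}. We divide the inequalities of Proposition~\ref{prop:comp} by $\sqrt{\tau_k(|\ln E|)}$ in
case~(i) and by $\tau_{k+1}(|\ln E|)$ in case~(ii). Letting first $E\to0+$ and then $c_\pm\to(\sin\theta)^{-d}$, we obtain
Theorem~\ref{thm:main}.

\subsection{Auxiliary one-dimensional operators}\label{ssec:1D}

\begin{proof}[Proof of Proposition~\ref{prop:1D}]
In both cases $M_BM_D=\Pi_k$, so $\Lambda_1=\tau_k$ and $\alpha^{-2}=\Pi_k\tau_k$. We use the variable
$\sigma=\tau_k(t)$, for which $\mathrm d\sigma=\mathrm dt/\Pi_k$, and we write $\Sigma:=\tau_k(T)$.

In case~(i) we have $M_BM_C=\Pi_{k-1}\tau_{k-1}^2$. Hence $\Lambda_2=1/\tau_{k-1}$, $\beta^2=1/\Pi_k$ and
\[
 \frq_{c,T}[u]=\int_1^\Sigma\big(\sigma|\partial_\sigma u|^2-c|u|^2\big)\dd\sigma .
\]
The solutions of the Euler--Lagrange equation are Bessel functions of order zero of the argument $2\sqrt{c\sigma}$.
A non-trivial real solution has $\frac2\pi\sqrt{c\Sigma}+O(1)$ zeros in $(1,\Sigma)$, and Sturm's oscillation theorem
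gives the claim.

In case~(ii) we have $M_BM_C=\Pi_k\tau_k^2$. Hence $\Lambda_2=1/\tau_k$, $\beta^2=1/(\Pi_k\tau_k)$ and, with
$w=\sqrt\sigma\,u$,
\[
 \frq_{c,T}[u]=\int_1^\Sigma\Big(\sigma|\partial_\sigma u|^2-\frac c\sigma|u|^2\Big)\dd\sigma
 =\int_1^\Sigma\Big(|\partial_\sigma w|^2-\frac{c+\frac14}{\sigma^2}|w|^2\Big)\dd\sigma+\tfrac12|w(1)|^2 .
\]
The solution $u=\cos(\sqrt c\ln\sigma)$ has $\frac1\pi\sqrt c\ln\Sigma+O(1)$ zeros in $(1,\Sigma)$, and we conclude in
the same way.
\end{proof}

We also need the Volterra operator
\[
 (\sfV_T\xi)(t'):=\beta(t')\int_{t'}^T\alpha(t)\xi(t)\dd t\qquad\text{in }L^2(0,T).
\]
The substitution $u(t')=\int_{t'}^T\alpha\xi\dd t$ turns $\|\xi\|^2-c\|\sfV_T\xi\|^2$ into $\frq_{c,T}[u]$. Therefore
\begin{equation}\label{eq:volt}
 \cN_0(\frq_{c,T})=n_1(\sqrt c\,\sfV_T).
\end{equation}

\subsection{Lower and upper bounds on the counting function of $\sfH$}\label{ssec:bnd}

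Throughout the rest of this section $E\in(0,1)$, $T:=|\ln E|$ and $\ell:=\lfloor T\rfloor$. Implicit constants do not
depend on $E$ or on the indices $i,j\in\{0,\dots,\ell\}$. We call a family of compact operators $\sfZ(E)$
\emph{negligible} if $\sup_En_\eta(\sfZ(E))<\infty$ for every $\eta>0$. The heart of the matter is the next lemma,
which we prove after Proposition~\ref{prop:comp}.

\begin{lem}\label{lem:dec}
There exist a constant $c_*>0$ and, for every $E$, mutually orthogonal vectors $a_1,\dots,a_\ell$ and mutually
orthogonal vectors $b_0,\dots,b_{\ell-1}$ with the following properties:
\begin{enumerate}
\item[(i)] the family $\sfZ(E):=\sfY(E)-\sum_{0\le j<i\le\ell}\kb{b_j}{a_i}$ is negligible;
\item[(ii)] $\|a_i\|^2\sim c_*\,\alpha(i)^2$ and $\|b_i\|^2\sim c_*^{-1}(\sin\theta)^{-d}\beta(i)^2$ as
$\min\{i,\ell-i\}\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
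For two families of compact operators depending on $E$, we write $\sfT\approx\sfT'$ if, for all $\lambda,\eta>0$, both
$n_{\lambda+\eta}(\sfT)-n_\lambda(\sfT')$ and $n_{\lambda+\eta}(\sfT')-n_\lambda(\sfT)$ are bounded from above uniformly
in $E$. This is an equivalence relation. By Ky Fan's inequality
$n_{\lambda+\eta}(\sfT+\sfZ)\le n_\lambda(\sfT)+n_\eta(\sfZ)$, it holds whenever $\sfT-\sfT'$ is negligible.
Set $c:=(\sin\theta)^{-d}$.

\step1 By Lemma~\ref{lem:dec}\,(i) and orthogonality, $\sfY(E)\approx\mathsf M$, where $\mathsf M$ is the matrix with
entries $\|b_j\|\,\|a_i\|$ for $0\le j<i\le\ell$ and zero otherwise.

\step2 We split $(0,T)$ into the cells $J_i:=(i,i+1)\cap(0,T)$, $0\le i\le\ell$. The block of $\sfV_T$ from $J_i$ to
$J_j$ vanishes for $i<j$ and equals $\kb{\beta\one_{J_j}}{\alpha\one_{J_i}}$ for $i>j$. For $i=j$ its
Hilbert--Schmidt norm is $\lesssim\alpha(i)\beta(i)$. By~\eqref{eq:ab}, the block-diagonal part is negligible. Thus
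$\sqrt c\,\sfV_T\approx\mathsf M'$, where $\mathsf M'$ has the entries
$\sqrt c\,\|\beta\one_{J_j}\|\,\|\alpha\one_{J_i}\|$ for $j<i$ and zero otherwise.

\step3 In both matrices we delete the rows and columns whose index is smaller than $i_0$ or larger than $\ell-i_0$.
This changes $n_\lambda$ by at most $4i_0$. By Lemma~\ref{lem:dec}\,(ii) and the tameness of $\alpha$ and $\beta$, the
remaining matrices differ by left and right multiplication with diagonal matrices which are as close to the identity
as we wish, provided that $i_0$ is large. Hence $\mathsf M\approx\mathsf M'$.

Altogether $\sfY(E)\approx\sqrt c\,\sfV_T$, and the claim follows from Lemma~\ref{lem:BS} and~\eqref{eq:volt}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
The proof has five steps. The letter $\delta$ denotes a positive constant which may decrease from line to line.

\step1 We first cut the fibers into cells. Let $I_0:=(e^{-1},\infty)$ and $I_i:=(e^{-i-1},e^{-i}]$ for $i\ge1$.
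Let $\widetilde S_2:=h_D+|p_2|^2/\sin^2\theta$, so that
$\sin^2\theta\,\widetilde S_2\le S_2\le\widetilde S_2$. We define the projections
\[
 P_i:=\one_{I_i}(E+S_1),\qquad Q_j:=\one_{I_j}(E+\widetilde S_2),\qquad 0\le i,j\le\ell .
\]
Each of the two families sums to the identity. The $P_i$ commute with $\sfH_0$, $v_1$ and $\sfK_1(E+S_1)$, and the
$Q_j$ commute with $\sfH_0$, $v_2$ and $\sfK_2(E+S_2)$. By~\eqref{eq:gaps},
\begin{equation}\label{eq:outer}
\begin{split}
 \big\|\big(1-\sfK_1(E+S_1)\big)^{-1/2}P_i\big\|^2&\lesssim e^i/\Lambda_1(i),\\
 \big\|\big(1-\sfK_2(E+S_2)\big)^{-1/2}Q_j\big\|^2&\lesssim1/\Lambda_2(j).
\end{split}
\end{equation}
We denote by $P_i(p_1)$ and $Q_j(p_2)$ the fibers at fixed momentum. They are spectral projections of $h_C$ and
$h_D$, respectively.

\step2 Next we estimate the blocks $Q_j\sfY(E)P_i$. Let $\chi_B,\chi_C,\chi_D$ be the indicator functions of balls in
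$\cX_B,\cX_C,\cX_D$ so large that $v_1=\chi_B\chi_Dv_1$ and $v_2=\chi_B\chi_Cv_2$. Let $f_C,\varpi_C$ and $f_D,\varpi_D$ be
the associated vectors and projections. For $k\in\R^d$ we define
\[
 F_l(k)u:=\int_{\R^d}e^{-\mathrm ik\cdot x_l}\,v_l\,u\dd x_l,\qquad l=1,2 .
\]
Thus $F_1(k)$ maps $L^2(\cX_{B\cup D})$ to $L^2(\cX_B\oplus\cX_D)$, and $F_2(k)$ maps $L^2(\cX_{B\cup C})$ to
$L^2(\cX_B\oplus\cX_C)$. Both are bounded and Lipschitz in $k$ in operator norm.

We take the Fourier transform in $y_1$ on the right and in $y_2$ on the left. At fixed $p_2$ we have
$\mathrm dk_2=(\sin\theta)^{-d}\mathrm dp_1$. So $Q_jv_2(\sfH_0+E)^{-1}v_1P_i$ becomes an integral operator from the
variable $p_1$ to the variable $p_2$, with the operator-valued kernel
\begin{equation}\label{eq:kernel}
 (2\pi\sin\theta)^{-d}\,F_2(k_2)^*\;\chi_CP_i(p_1)\;\chi_B(h_B+\zeta)^{-1}\chi_B\;Q_j(p_2)\chi_D\;F_1(k_1).
\end{equation}
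Here $k_1,k_2$ are given by~\eqref{eq:mom}, and $\zeta:=E+h_C+h_D+\epsilon(p_1,p_2)$ commutes with $P_i(p_1)$,
$Q_j(p_2)$ and all operators in $L^2(\cX_B)$.

Put $m:=\min\{i,j\}$. Since $\epsilon\ge\max\{|p_1|^2,|p_2|^2\}$, on the range of $P_i(p_1)Q_j(p_2)$ we have
$\zeta\gtrsim e^{-m}(1+|p_1|^2+|p_2|^2)$. Note that both momenta are bounded there if $m\ge1$. On this range,
\eqref{eq:res} and the trivial bound $(h_B+\zeta)^{-1}\le\zeta^{-1}$ give
\begin{equation}\label{eq:middle}
 \|\chi_B(h_B+\zeta)^{-1}\chi_B\|\lesssim\frac{e^m}{M_B(m)\,(1+|p_1|^2+|p_2|^2)} .
\end{equation}
For $i\ge1$, the projection $P_i(p_1)$ vanishes unless $|p_1|^2\le e^{-i}$, and similarly for $Q_j(p_2)$.
Hence~\eqref{eq:proj} and~\eqref{eq:types} yield, for $i,j\ge1$,
\begin{equation}\label{eq:sides}
 \int\|\chi_CP_i(p_1)\|^2\dd p_1\lesssim\frac{e^{-i}}{M_C(i)},\qquad
 \int\|Q_j(p_2)\chi_D\|^2\dd p_2\lesssim\frac{e^{-2j}}{M_D(j)} .
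\end{equation}
If exactly one of the two indices is zero, the corresponding integral is replaced by
$\int(1+|p|^2)^{-2}\dd p<\infty$, thanks to~\eqref{eq:middle}. The norm of an integral operator is at most the
$L^2$-norm of the norm of its kernel. Together with~\eqref{eq:outer} this gives, for $(i,j)\ne(0,0)$,
\begin{equation}\label{eq:block}
 \|Q_j\sfY(E)P_i\|\lesssim\alpha(i)\beta(j)\,e^{m-j}\frac{M_B(j)}{M_B(m)} .
\end{equation}
For $i\le j$ the right-hand side is $\lesssim\alpha(i)\beta(j)e^{-(j-i)/2}$, by~\eqref{eq:potter}. For $i>j$ it equals
$\alpha(i)\beta(j)$.

\step3 We show that a block with $i>j$ is close to an operator of rank one. Let $k_1^0,k_2^0$ be the values of
$k_1,k_2$ at $p_1=0$, and let $\zeta^0:=E+h_D+|p_2|^2/\sin^2\theta$. We make four successive replacements in
$Q_j\sfY(E)P_i$. Each error is estimated exactly as in Step~2, with one of the factors improved.
\begin{enumerate}
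\item[(1)] Replace $(1-\sfK_1(E+S_1))^{-1/2}$ by $\kb{\varphi_1}{\varphi_1}\otimes\omega_1(E+S_1)^{-1/2}$.
By~\eqref{eq:pole} the difference is bounded, so we gain a factor $e^{-\delta i}$ over~\eqref{eq:outer}.
\item[(2)] Replace $k_1,k_2$ by $k_1^0,k_2^0$. As $|k_l-k_l^0|\lesssim|p_1|\le e^{-i/2}$, we gain a factor $e^{-i/2}$.
\item[(3)] Replace $\zeta$ by $\zeta^0$. On the range of $P_i(p_1)Q_j(p_2)$ we have
$|\zeta-\zeta^0|\lesssim e^{-i}+e^{-i/2}(\zeta^0)^{1/2}$ and $\zeta^0>e^{-j-1}$. Since
\[
 \big|(h_B+\zeta)^{-1}-(h_B+\zeta^0)^{-1}\big|\le\frac{|\zeta-\zeta^0|}{\zeta^0}\,(h_B+\zeta)^{-1},
\]
we gain a factor $e^{-(i-j)/2}$, and~\eqref{eq:middle} remains true for $\zeta^0$.
\item[(4)] Replace $\chi_CP_i(p_1)$ by $\varpi_CP_i(p_1)=\kb{\chi_C\psi_C}{f_C}P_i(p_1)$. By the second bound
in~\eqref{eq:proj}, we gain a factor $e^{-\delta i}$ over~\eqref{eq:sides}.
\end{enumerate}
After these replacements the middle factor of~\eqref{eq:kernel} involves neither $h_C$ nor $p_1$. The resulting
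operator is $\kb{b_j}{a_i}$, where
\begin{align*}
 a_i(p_1)&:=\varphi_1\otimes\omega_1(E+h_C+|p_1|^2)^{-1/2}P_i(p_1)f_C,\\
 b_j&:=\big(1-\sfK_2(E+S_2)\big)^{-1/2}\,\widetilde b_j,\\
 \widetilde b_j(p_2)&:=(2\pi\sin\theta)^{-d}F_2(k_2^0)^*
 \Big[\chi_C\psi_C\otimes Q_j(p_2)(h_B+\zeta^0)^{-1}F_1(k_1^0)\varphi_1\Big].
\end{align*}
The vector $a_i$ does not depend on $j$ and lies in the range of $P_i$. The vector $b_j$ does not depend on $i$ and
lies in the range of $Q_j$. In particular both families are orthogonal. Since $e^{-\delta i}\le e^{-\delta(i-j)}$,
Steps~2 and~3 together show that
\begin{equation}\label{eq:Z}
 \|Q_j\sfZ(E)P_i\|\lesssim\alpha(i)\beta(j)\,e^{-\delta|i-j|},\qquad(i,j)\ne(0,0).
\end{equation}

\step4 Now we prove~(i). Fix $\eta>0$. By~\eqref{eq:potter}, the right-hand side of~\eqref{eq:Z} is
$\lesssim\alpha(m')\beta(m')e^{-\delta|i-j|/2}$, where $m':=\max\{i,j\}$. By the Schur test and~\eqref{eq:ab}, there is
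$i_0$, independent of $E$, such that the sum of all blocks of $\sfZ(E)$ with $m'>i_0$ has norm at most $\eta/2$.

The remaining part is $Q\sfZ(E)P$, where $P:=\sum_{i\le i_0}P_i$ and $Q:=\sum_{j\le i_0}Q_j$. It differs from
$Q\sfY(E)P$ by an operator of rank at most $i_0$. On the range of $P$ we have $\sfH_0+E>e^{-i_0-1}$, so we may replace
$(\sfH_0+E)^{-1}$ by $g_E(\sfH_0)$, with $g_E(x):=1/\max\{x+E,e^{-i_0-1}\}$. By Lemma~\ref{lem:BS}, the operators
$v_2g_E(\sfH_0)v_1$ are compact, and they depend norm-continuously on $E\in[0,1]$. The two outer factors of
$Q\sfY(E)P$ are uniformly bounded by~\eqref{eq:outer}. Hence $n_{\eta/2}(Q\sfZ(E)P)$ is bounded uniformly in $E$, and so
is $n_\eta(\sfZ(E))$.

\step5 It remains to prove~(ii). Let $\mu_C$ and $\mu_D$ be the spectral measures of $h_C$ and $h_D$ at the vectors
$f_C$ and $f_D$. Let $\nu_1$ be the image of $\mu_C(\mathrm dx)\,\mathrm dp$ under $(x,p)\mapsto x+|p|^2$, and let $\nu_2$ be
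the image of $\mu_D(\mathrm dx)\,\mathrm dp$ under $(x,p)\mapsto x+|p|^2/\sin^2\theta$. By Lemma~\ref{lem:type}, as
$s\to\infty$,
\[
 \int e^{-sz}\nu_1(\mathrm dz)\sim\frac{\pi^{d/2}}{s\,M_C(\ln s)},\qquad
 \int e^{-sz}\nu_2(\mathrm dz)\sim\frac{\pi^{d/2}\sin^d\theta}{s^2M_D(\ln s)} .
\]
We apply Karamata's Tauberian theorem~\cite[Thm.~1.7.1$'$]{BGT87}. It states that if the Laplace transform of a
positive measure $\nu$ on $[0,\infty)$ is $\sim s^{-\rho}L(s)$ as $s\to\infty$, with $L$ slowly varying, then
$\nu([0,z])\sim z^\rho L(1/z)/\Gamma(1+\rho)$ as $z\to0+$. Consequently, as $i\to\infty$,
\begin{equation}\label{eq:vague}
\begin{split}
 e^iM_C(i)\,\nu_1(e^{-i}\mathrm dz)&\to\pi^{d/2}\,\mathrm dz,\\
 e^{2i}M_D(i)\,\nu_2(e^{-i}\mathrm dz)&\to\pi^{d/2}\sin^d\theta\;z\,\mathrm dz
\end{split}
\end{equation}
vaguely on $[0,\infty)$. When $\ell-i\to\infty$ we also have $Ee^i\to0$. Using~\eqref{eq:gaps} and
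$\int_{1/e}^1\mathrm dz/z=1$, we find
\[
 \|a_i\|^2=\int_{E+z\in I_i}\frac{\nu_1(\mathrm dz)}{\omega_1(E+z)}
 \sim\frac{(4\pi)^{d/2}\pi^{d/2}}{c_1^2\,\Lambda_1(i)M_C(i)}=c_*\,\alpha(i)^2,
 \qquad c_*:=\frac{(2\pi)^d}{c_1^2}.
\]

For $j\ge1$, the estimates of Step~2 give $\|\widetilde b_j\|^2\lesssim1/(M_B(j)^2M_D(j))$. We make three replacements
in $\widetilde b_j$, each of which gains a factor $e^{-\delta j}$ over this bound:
\begin{enumerate}
\item[(1)] $k_1^0$ and $k_2^0$, which are $O(e^{-j/2})$, are replaced by $0$;
\item[(2)] $\chi_B(h_B+\zeta^0)^{-1}\chi_B$ is replaced by $r(\zeta^0)\kb{\chi_B\psi_B}{\chi_B\psi_B}$, where $r$ is the
function in~\eqref{eq:res} for $h_B$;
\item[(3)] $Q_j(p_2)\chi_D$ is replaced by $Q_j(p_2)\kb{f_D}{\chi_D\psi_D}$, using~\eqref{eq:proj}.
\end{enumerate}
As $\langle\psi_B\psi_D,F_1(0)\varphi_1\rangle=c_1$, the result is the function
\[
 p_2\mapsto(2\pi\sin\theta)^{-d}\,c_1\;(v_2\psi_B\psi_C)\otimes r(\zeta^0)Q_j(p_2)f_D .
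\]
To this function we apply $(1-\sfK_2(E+S_2))^{-1/2}$ and use~\eqref{eq:pole}. On the range of $Q_j$ we have
$\omega_2(E+S_2)\sim(4\pi)^{-d/2}c_2^2\Lambda_2(j)$ uniformly, because $\Lambda_2$ is tame. Since $\Lambda_2(j)\to0$, the
bounded remainder in~\eqref{eq:pole} is of lower order. Therefore, by~\eqref{eq:res} and~\eqref{eq:vague},
\[
\begin{split}
 \|b_j\|^2&\sim\frac{c_1^2}{(2\pi\sin\theta)^{2d}}\,\frac{(4\pi)^{d/2}}{\Lambda_2(j)}
 \int_{E+z\in I_j}r(E+z)^2\,\nu_2(\mathrm dz)\\
 &\sim\frac{c_1^2}{(2\pi\sin\theta)^{2d}}\,\frac{(2\pi\sin\theta)^d}{\Lambda_2(j)M_B(j)^2M_D(j)}
 =\frac{\beta(j)^2}{c_*\sin^d\theta}.
\end{split}
\]
This completes the proof of Lemma~\ref{lem:dec}.
\end{proof}

\appendix
\section{Molecules with prescribed weights}\label{app}

In this appendix we prove Proposition~\ref{prop:exist}. A \emph{monomial} is a function
$\mathfrak m=\tau_1^{n_1}\cdots\tau_q^{n_q}$ with integers $n_i\ge0$. The constant $1$ is included, and the factor
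$\tau_0$ is not allowed.

\begin{lem}\label{lem:mono}
For every monomial $\mathfrak m$ there are molecules of weights $\simeq\mathfrak m$ and $\simeq\tau_0/\mathfrak m$.
\end{lem}

\begin{proof}
Definition~\ref{def:mol} combines at least three molecules. Filling up with single particles, we can therefore pass
from two molecules of weights $M$ and $M'$ to one of weight $(MM')^\sharp$, whenever the defining integral diverges.

From~\eqref{eq:tau} we get $\mathfrak m'/\mathfrak m=\sum_in_i/\Pi_{i+1}=o(1/\tau_0)$. Hence
$(\tau_0/\mathfrak m)'\sim1/\mathfrak m$ and $\mathfrak m^\sharp\sim\tau_0/\mathfrak m$. So the second weight is realised
as soon as the first one is.

For the first weight we argue by lexicographic induction on the largest index occurring in $\mathfrak m$ and the total
degree. The monomial $1$ is the weight of a single particle. If $\mathfrak m\ne1$, let $j$ be the smallest index with
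$n_j>0$. Then $\mathfrak m'\sim n_j\mathfrak m/\Pi_{j+1}$, that is,
\[
 \frac1{\mathfrak m'}\simeq\frac{\tau_0}{\mathfrak m/\tau_j}\cdot(\tau_1\cdots\tau_{j-1}).
\]
By the induction hypothesis, each of the two factors is $\simeq$ the weight of a molecule. Since $\mathfrak m\to\infty$,
combining these two molecules gives one of weight $\simeq\mathfrak m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
By Lemma~\ref{lem:mono}, the functions $\tau_{k-1}$ and $\tau_k^2$ are realised by single molecules. Each of the
functions
\[
 \Pi_k=\tau_0\cdot(\tau_1\cdots\tau_{k-1}),\qquad \Pi_{k-1},\qquad
 \Pi_k/\tau_k^2=(\tau_0/\tau_k^2)\cdot(\tau_1\cdots\tau_{k-1})
\]
is realised as a product of two weights. For $d=1$, the cluster $C$ consists of two molecules and $D$ of four, so
both systems exist for all $k\ge1$.

For $d=2$ and $k=1$, let $A_0$ be a single particle, and let the molecule $A_{j+1}$ consist of $A_j$ and two further
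particles. Then $A_j$ has $2j+1$ particles and $M_{A_{j+1}}=M_{A_j}^\sharp$. The weights of $A_1,\dots,A_5$ are
equivalent, in the sense of $\simeq$, to
\[
 \tau_0,\qquad\tau_1,\qquad\tau_0/\tau_1,\qquad\tau_1^2,\qquad\tau_0/\tau_1^2 .
\]
In case~(i) we take copies of $A_1$ for $B$ and $C$, and two single particles for $D$. In case~(ii) we take a copy of
$A_4$ for $B$, a copy of $A_1$ for $C$, and a copy of $A_5$ together with a single particle for $D$. For equal masses
this gives $\sin^2\theta=4/5$ and $\sin^2\theta=6/7$, whence the values of $\gamma$ in Corollary~\ref{cor:plane}.
\end{proof}

\end{document}
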